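\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\dchi}{\vec{\chi}}

\title{Acyclic colorings of digraphs with no long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The dichromatic number $\dchi(D)$ of a digraph $D$ is the least number of colors in a vertex coloring with no monochromatic directed cycle. We prove that if the longest directed cycle of $D$ has length $s$, then the vertices of a single directed cycle induce a subdigraph with dichromatic number at least $\dchi(D)-O(s^{23/24})$. Hence, among oriented graphs of circumference at most $s$, the tournaments on $s$ vertices asymptotically maximize the dichromatic number. In particular, these oriented graphs satisfy $\dchi(D)\leq(1+o(1))\,s/\log_2 s$, which proves a conjecture of Harutyunyan, McDiarmid and Puig i Surroca. We deduce that an oriented graph with dichromatic number $k$ has directed cycles of $\Omega(k\log k)$ consecutive lengths, which is best possible. We also show that the list version of the conjecture is false.
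\end{abstract}

\section{Introduction}

All digraphs in this paper are finite, without loops or parallel arcs, and their paths and cycles are always directed. A \emph{digon} is a cycle of length two, and an \emph{oriented graph} is a digraph without digons. If a digraph has a cycle, then its \emph{circumference} and its \emph{digirth} are the lengths of a longest and of a shortest cycle. A set of vertices is \emph{acyclic} if it contains the vertex set of no cycle, and a vertex coloring is \emph{acyclic} if all its color classes are. The \emph{dichromatic number} $\dchi(D)$, defined by Neumann-Lara~\cite{N1982}, is the least number of colors in an acyclic coloring of $D$. For $S\subseteq V(D)$ we abbreviate $\dchi(D[S])$ to $\dchi(S)$. If every edge of a graph $G$ is replaced by a digon, the resulting \emph{bidirected} digraph has dichromatic number $\chi(G)$.

It has long been known that a digraph which needs many colors has long paths and cycles. By the Gallai--Roy theorem~\cite{G1968,R1967}, a digraph whose underlying graph has chromatic number at least $k$ has a path on $k$ vertices. Bondy~\cite{B1976} proved that the underlying graph of a strongly connected digraph of circumference $s$ is $s$-colorable. It follows that $\dchi(D)\leq s$ for every digraph of circumference $s$, with equality for bidirected complete graphs.

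One expects to need fewer colors when digons are excluded. Cordero-Michel and Galeana-S\'anchez~\cite{CG2019} proved that $\dchi(D)\leq\lceil\frac{s-1}{g-1}\rceil+1$ if $D$ has circumference $s$ and digirth $g$. Harutyunyan, McDiarmid and Puig i Surroca~\cite{HMP} improved this to $\lceil\frac{s}{g-1}\rceil$, which gives $\lceil s/2\rceil$ for oriented graphs. The known lower bound comes from oriented graphs that have only $s$ vertices. Write $t(n)$ for the largest dichromatic number of a tournament (equivalently, of an oriented graph) on $n$ vertices. The bounds of Erd\H os and Moser~\cite{EM1964} on transitive subtournaments give
\begin{equation}\label{eq:t}
(\tfrac12+o(1))\,\frac{n}{\log_2 n}\;\leq\; t(n)\;\leq\;(1+o(1))\,\frac{n}{\log_2 n}.
\end{equation}
Our starting point is the conjecture that these examples have the right order of magnitude.

\begin{conjecture}\label{conj:HMP}\emph{\cite[Conjecture 2.14]{HMP}}
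Oriented graphs of circumference at most $s$ have dichromatic number $O(s/\log s)$.
\end{conjecture}

The conjecture was verified in~\cite{HMP} for tournaments, whose strong components have at most $s$ vertices. In general, a strongly connected digraph of circumference $s$ can be arbitrarily large. Our main result says that, up to a small additive error, its dichromatic number is nevertheless attained on at most $s$ vertices. Digons are allowed here.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that every digraph $D$ of circumference $s$ has a cycle $C$ with
\[\dchi(D)\leq\dchi(V(C))+c_0\,s^{23/24}.\]
\end{theorem}

If $D$ is an oriented graph then $\dchi(V(C))\leq t(s)$. We thus obtain Conjecture~\ref{conj:HMP} in an asymptotically sharp form.

\begin{corollary}\label{cor:oriented}
The largest dichromatic number of an oriented graph of circumference at most $s$ is $t(s)+O(s^{23/24})=(1+o(1))\,t(s)$. In particular, it is at most $(1+o(1))\,s/\log_2 s$.
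\end{corollary}

We do not narrow the factor $2$ gap in~(\ref{eq:t}), which comes from the open problem of Erd\H os and Moser. By Corollary~\ref{cor:oriented}, any improvement of either constant carries over to the circumference problem.

Weaker restrictions on cycle lengths also bound the dichromatic number. Chen, Ma and Zang~\cite{CMZ2015} proved that $\dchi(D)\leq m$ if some residue class modulo $m\geq2$ contains no cycle length of $D$, and it is shown in~\cite[Theorem 2.2]{HMP} that $\dchi(D)\leq m+1$ if $D$ has at most $m$ distinct cycle lengths. For oriented graphs, the next theorem improves both bounds by a logarithmic factor.

\begin{theorem}\label{thm:consecutive}
If an oriented graph $D$ does not have cycles of $m$ consecutive lengths, then $\dchi(D)\leq(4+o(1))\,t(m)\leq(4+o(1))\,m/\log_2 m$ as $m\to\infty$.
\end{theorem}

The closest relatives of Theorem~\ref{thm:main} that we know concern undirected graphs. Mohar, Reed and Wood~\cite{MRW2017} showed that a graph of circumference $s$ can be colored with $3\log_2 s$ colors so that every monochromatic component has at most $s$ vertices. Kostochka, Sudakov and Verstra\"ete~\cite{KSV2017} turned lower bounds on the order of $k$-chromatic graphs in a hereditary class into lower bounds on their circumference. They deduced that triangle-free $k$-chromatic graphs have cycles of $\Omega(k^2\log k)$ consecutive lengths. Erd\H os and Hajnal (see~\cite{G1997}) asked whether the chromatic number is controlled by the subgraphs induced by odd cycles. Cameron and Clow~\cite{CC2025} constructed, for every $j$, a graph with chromatic number at least $\lfloor3j/2\rfloor-1$ in which the vertex set of every path induces a $j$-colorable subgraph. So the error term in Theorem~\ref{thm:main} cannot be replaced by a constant.

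The rest of the paper is organized as follows. Section~2 contains the proof of Theorem~\ref{thm:main}. In Section~3 we apply it to other classes of digraphs, and show that it has no analogue for list colorings. Theorem~\ref{thm:consecutive} is proved in Section~4.

\section{Digraph Coloring and Long Cycles}

The argument in~\cite{MRW2017} uses the fact that two disjoint long cycles in a $3$-connected graph can be combined into a longer one. Connectivity between cycles is of less help in digraphs. For even $s$, consider the digraph on the pairs $(i,j)\in\mathbb Z_s\times\{1,\ldots,n\}$ with $i+j$ even, with arcs from $(i,j)$ to $(i+1,j\pm1)$. It has many disjoint cycles, joined by many disjoint paths in each direction. However, it is drawn on a cylinder without crossings, so every cycle winds around once and has length exactly $s$.

We get around this by setting aside a few color classes of a greedy coloring. Paths inside different classes are automatically disjoint, and we use them as connections. This lets us divide most of the remaining vertices into \emph{pieces}, within which long paths can be joined into a cycle. Each piece then needs few more colors than the vertex set of one cycle. Finally, we color all the pieces from the same palette, and destroy the monochromatic cycles that run through several pieces by removing a set of small dichromatic number.

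Throughout the section, $D$ is a digraph of circumference $s$, and $M\leq s$ is the maximum of $\dchi(V(C))$ over its cycles $C$. Since $\dchi(D)\leq s$, we may assume that $s$ is larger than a suitable absolute constant. Put
\[r=\lfloor s^{1/24}\rfloor,\quad \mu=r^3,\quad \lambda=r^8,\quad p=r^{16},\quad h=\lceil s/r\rceil,\quad b=\lfloor s/\mu\rfloor+1.\]
Thus $p\leq s/r^8$ and $\mu b>s$. We shall prove that $\dchi(D)\leq M+O(s/r)$. All implied constants in this section are absolute.

Fix a depth-first search forest of $D$, with its arcs directed away from the roots. The words \emph{depth} and \emph{ancestor} refer to this forest, and each vertex counts as an ancestor of itself. Order $V(D)$ by decreasing finishing time in the search. We use two standard properties (see~\cite[Section 22.3]{CLRS}).
\begin{itemize}
\item[(D1)] Every cycle $C$ has a vertex which is an ancestor of all the vertices of $C$, namely the one discovered first. We call it the \emph{top} of $C$.
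\item[(D2)] If $uv$ is an arc and $v$ precedes $u$ in the order, then $v$ is a proper ancestor of $u$.
\end{itemize}
Two vertices are \emph{near} if one is an ancestor of the other and their depths differ by less than $s$.

\begin{lemma}\label{lem:near}
Let $C$ be a cycle with top $x$, and let $v\neq x$ be a vertex of $C$. The first proper ancestor of $v$ that we meet when following $C$ from $v$ is near $v$. Consequently, there is a sequence of vertices of $C$, starting at $v$ and ending at $x$, in which consecutive terms are near.
\end{lemma}

\begin{proof}
Let $u$ be this ancestor. The part of $C$ from $v$ to $u$ and the forest path from $u$ to $v$ share only their ends, so they form a cycle. Hence the forest path has fewer than $s$ arcs. The second statement follows by induction on the depth of $v$.
\end{proof}

The \emph{level} of a vertex $v$ is $\ell(v)=\lfloor\mathrm{depth}(v)/h\rfloor$. Deleting the forest arcs between different levels leaves a collection of rooted trees, whose vertex sets we call \emph{cells}. The levels of two near vertices differ by at most $r$, and near vertices of the same level lie in the same cell.

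\begin{lemma}\label{lem:cells}
If $Z\subseteq V(D)$ and $\dchi(Z\cap T)\leq a$ for every cell $T$, then $\dchi(Z)\leq(r+1)a$.
\end{lemma}

\begin{proof}
We may assume that $a$ is an integer. Take $r+1$ disjoint palettes of $a$ colors, one for each residue modulo $r+1$. Color each set $Z\cap T$ acyclically from the palette given by the level of $T$. Near vertices of the same color have the same level, and so lie in the same cell. By Lemma~\ref{lem:near}, a monochromatic cycle would lie in a single cell, which is impossible.
\end{proof}

We now carry out the greedy coloring. Start with $2h$ empty sets $A_1,\ldots,A_{2h}$ and go through the vertices in order. Put the current vertex into one of the sets $A_i$ if this can be done keeping $A_i$ acyclic, and otherwise put it into a set $U$.

For every $v\in U$ and every $i$, there is then a cycle $C_i(v)$ through $v$ whose other vertices belong to $A_i$ and precede $v$. Fix these cycles, and let $x_i(v)$ be the successor of $v$ on $C_i(v)$. By (D2) and Lemma~\ref{lem:near}, $x_i(v)$ is a proper ancestor of $v$ and is near $v$. Let $\Gamma$ be the undirected graph on $U$ in which two distinct vertices $u,v$ are adjacent if they lie in the same cell and $x_i(u)=x_i(v)$ for at least $p$ indices $i$.

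\begin{lemma}\label{lem:independent}
For every cell $T$, each independent set of $\Gamma[U\cap T]$ has fewer than $2r$ vertices.
\end{lemma}

\begin{proof}
Let $X$ be the set of proper ancestors of the root of $T$ that are near this root, so $|X|<s$. For $v\in U\cap T$, the $2h$ vertices $x_i(v)$ are distinct. Fewer than $h$ of them lie in $T$, and the others form a subset $X_v$ of $X$. Since the sets $A_i$ are disjoint, $|X_u\cap X_v|<p$ whenever $u$ and $v$ are distinct and non-adjacent in $\Gamma$. An independent set of size $2r$ would therefore give
\[|X|\geq 2rh-\binom{2r}{2}p\geq 2s-2r^{18}\geq s.\qedhere\]
\end{proof}

Let $D^*$ be the digraph obtained from $D[U]$ by adding, for every edge $uv$ of $\Gamma$, whichever of the arcs $uv$ and $vu$ are missing. We call the added arcs \emph{virtual}.

\begin{lemma}\label{lem:lift}
If a cycle of $D^*$ has at most $p$ virtual arcs, then its vertex set is contained in a cycle of $D$.
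\end{lemma}

\begin{proof}
For each virtual arc $uv$ of the cycle, choose an index $i$ with $x_i(u)=x_i(v)$. There are at least $p$ options each time, so the indices can be chosen distinct. Replace $uv$ by the arc from $u$ to $x_i(u)$, followed by the part of $C_i(v)$ from $x_i(v)$ to $v$. This is a path of $D$ whose interior lies in $A_i$. The interiors are disjoint from each other and from $U$, so we obtain a cycle of $D$.
\end{proof}

\begin{lemma}\label{lem:clusters}
The set $U$ can be partitioned into a set $Z_0$ with $\dchi(Z_0)=O(s/r)$ and a family of sets, called \emph{clusters}, such that
\begin{itemize}
\item[(a)] each cluster lies in a cell, and each cell contains fewer than $2r$ clusters;
\item[(b)] if $K$ is a cluster and $F$ is a set of fewer than $p$ vertices, then $\Gamma[K\setminus F]$ is connected and $D[K\setminus F]$ has a path on $b$ vertices.
\end{itemize}
\end{lemma}

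\begin{proof}
Fix a cell $T$ and start with the graph $\Gamma[U\cap T]$. As long as some component can be split into two or more components by deleting fewer than $p$ vertices, delete such a set of vertices. By Lemma~\ref{lem:independent} there are always fewer than $2r$ components, so the process stops after fewer than $2r$ steps. Declare the vertex set $K$ of a final component to be a cluster if $\dchi(K)\geq b+p$, and put all other vertices of $U\cap T$ into $Z_0$.

Clearly (a) holds. If $K$ is a cluster and $|F|<p$, then $\dchi(K\setminus F)\geq b$, so (b) follows from the stopping rule and the Gallai--Roy theorem. Finally,
\[\dchi(Z_0\cap T)\leq 2rp+2r(b+p)=O(s/r^2),\]
and Lemma~\ref{lem:cells} gives $\dchi(Z_0)=O(s/r)$.
\end{proof}

Next we measure distances between clusters, using only connections that survive the deletion of a few vertices. For a cluster $J$, let $R_0(J)=J$. For $i\geq1$, obtain $R_i(J)$ from $R_{i-1}(J)$ by adding every further cluster $K$ such that $D$ has $p$ vertex-disjoint arcs from $R_{i-1}(J)$ to $K$. For a cluster $K$, let $d^+(J,K)$ be the least $i<\lambda$ with $K\subseteq R_i(J)$, and let $d^+(J,K)=\lambda$ if there is no such $i$. Define $d^-(J,K)$ in the same way, with the same clusters but with all arcs of $D$ reversed.

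We say that $J$ is \emph{tied} to $K$ if $d^+(J,K)<\lambda$ and $d^-(J,K)<\lambda$. Let $\Pi$ be the undirected graph on the clusters in which two distinct clusters are adjacent if at least one is tied to the other. A \emph{piece} is the union of the clusters in a component of $\Pi$. Thus the pieces partition $U\setminus Z_0$.

\begin{lemma}\label{lem:link}
Let $W$ be the union of at most $\mu$ clusters which induce a connected subgraph of $\Pi$. There is a set $F$ of fewer than $p$ vertices with the following property. If $1\leq j\leq\mu$ and $P_1,\ldots,P_j$ are disjoint $b$-vertex paths in $D[W\setminus F]$, then some cycle of $D$ contains all their vertices.
\end{lemma}

\begin{proof}
We first claim that, for every set $F'$ of fewer than $p$ vertices, there is a set $Q\subseteq U\setminus F'$ such that $|Q|\leq10r^{12}$, the digraph $D^*[Q]$ is strongly connected, and every vertex of $W\setminus(F'\cup Q)$ has a $\Gamma$-neighbor in $Q$.

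For each cluster $K$, the connected graph $\Gamma[K\setminus F']$ has a connected dominating set $Q_K$ with fewer than $4r$ vertices. This follows from an argument of Duchet and Meyniel~\cite{DM1982}. Start with one vertex. While the current set is not dominating, choose a vertex at distance two from it, and add this vertex together with a neighbor joining it to the set. The first vertex and the chosen vertices are pairwise non-adjacent, so by Lemma~\ref{lem:independent} there are fewer than $2r$ of them.

Let $\Lambda$ be the digraph on the clusters with an arc from $K$ to $K'\neq K$ whenever $D$ has an arc from $K\setminus F'$ to $K'\setminus F'$. Among any $p$ vertex-disjoint arcs, one avoids $F'$. By induction on $i$, every cluster contained in $R_i(J)$ can therefore be reached from $J$ in at most $i$ steps in $\Lambda$, and the analogous statement holds with arcs reversed. Hence the two ends of any edge of $\Pi$ lie on a closed walk of $\Lambda$ of length less than $2\lambda$. Take such a walk for each edge of a spanning tree on the clusters of $W$. Together with the clusters of $W$, these walks form a strongly connected subdigraph $\Lambda'$ of $\Lambda$ with at most $2\lambda\mu$ vertices and at most $2\lambda\mu$ arcs.

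Let $Q$ consist of the sets $Q_K$ for $K\in V(\Lambda')$ and, for each arc of $\Lambda'$, the two ends of one corresponding arc of $D-F'$. Then $|Q|\leq2\lambda\mu(4r+2)\leq10r^{12}$. For each $K\in V(\Lambda')$, the set $Q\cap K$ is connected in $\Gamma$ and dominates $K\setminus F'$. As $\Lambda'$ is strongly connected, so is $D^*[Q]$. This proves the claim.

Apply the claim $\mu$ times, each time taking $F'$ to be the union of the sets found so far. This is possible because $10r^{12}\mu=10r^{15}<p$. We obtain disjoint sets $Q_1,\ldots,Q_\mu$, whose union $F$ has fewer than $p$ vertices. Every vertex of $W\setminus F$ has a $\Gamma$-neighbor in each $Q_i$.

Given $P_1,\ldots,P_j$, we can now join the last vertex of each $P_i$ to the first vertex of $P_{i+1}$ (where $P_{j+1}=P_1$) by a path of $D^*$ whose interior lies in $Q_i$. The result is a cycle of $D^*$ with at most $|F|+\mu\leq11r^{15}\leq p$ virtual arcs. Lemma~\ref{lem:lift} completes the proof.
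\end{proof}

\begin{lemma}\label{lem:piece}
Every piece $W$ satisfies $\dchi(W)\leq M+b+p$.
\end{lemma}

\begin{proof}
Suppose that $W$ contains at least $\mu$ clusters. Choose $\mu$ of them which induce a connected subgraph of $\Pi$, and let $F$ be the set given by Lemma~\ref{lem:link} for their union. By Lemma~\ref{lem:clusters}(b), each of these clusters contains a $b$-vertex path avoiding $F$. So $D$ has a cycle of length at least $\mu b>s$, a contradiction.

Hence Lemma~\ref{lem:link} applies to $W$ itself; let $F$ now be the set it provides. Take a maximal family of disjoint $b$-vertex paths in $D[W\setminus F]$, and let $S$ be the union of their vertex sets. Since $\mu b>s$, the family has fewer than $\mu$ members. Thus $S$ is empty or is contained in a cycle of $D$, and $\dchi(S)\leq M$. By maximality and the Gallai--Roy theorem, $\dchi(W\setminus(F\cup S))<b$. The vertices of $W\cap F$ need fewer than $p$ further colors.
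\end{proof}

It remains to combine the colorings of the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=M+b+p$, and note that $k\leq2s$. By Lemma~\ref{lem:piece}, there is a coloring $f:U\setminus Z_0\to\{1,\ldots,k\}$ which is acyclic on each piece.

Write $\ell(K)$ for the common level of the vertices of a cluster $K$. We say that a cluster $J$ is \emph{above} $K$ if some vertex of $J$ is an ancestor of some vertex of $K$ and $\ell(K)-\ell(J)<\mu r$. (So $K$ is above itself.) At any given level, all ancestors of vertices of $K$ lie in one cell. Hence at most $2r\cdot\mu r=2r^5$ clusters are above $K$.

Let $J$ be above $K$, put $j=d^+(J,K)$, and consider the arcs of $D$ that enter $K$ from clusters $K'$ with $d^+(J,K')\leq j-2$. There are none if $j\leq1$. Otherwise their tails lie in $R_{j-2}(J)$. Since $K\not\subseteq R_{j-1}(J)$, no $p$ of these arcs are vertex-disjoint. The ends of a maximal vertex-disjoint family of them form a set $Y^+(J,K)\subseteq U\setminus Z_0$ of fewer than $2p$ vertices which meets them all. In the same way, there is a set $Y^-(J,K)\subseteq U\setminus Z_0$ of fewer than $2p$ vertices which meets every arc from $K$ to a cluster $K'$ with $d^-(J,K')\leq d^-(J,K)-2$.

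A color $c$ is \emph{banned} in the cluster $K$ if at least one of the following holds:
\begin{itemize}
\item[(B1)] $c\equiv\lfloor\ell(K)/r\rfloor\pmod\mu$;
\item[(B2)] $c$ is congruent modulo $\lambda$ to $d^+(J,K)$ or to $d^-(J,K)$, for some $J$ above $K$;
\item[(B3)] $c$ is the color of a vertex of $Y^+(J,K)\cup Y^-(J,K)$, for some $J$ above $K$.
\end{itemize}
(The first two rules are a form of Baker's shifting technique~\cite{B1994}, with the shift depending on the color.) The number of colors banned in $K$ is at most
\[\lceil k/\mu\rceil+4r^5\big(\lceil k/\lambda\rceil+2p\big)=O(s/r^3).\]
Let $Z_1$ be the set of vertices whose color is banned in their own cluster. Since $f$ is acyclic on each cluster $K$, we have $\dchi(Z_1\cap K)=O(s/r^3)$. Thus $\dchi(Z_1\cap T)=O(s/r^2)$ for every cell $T$, and $\dchi(Z_1)=O(s/r)$ by Lemma~\ref{lem:cells}.

We claim that $f$ is acyclic on $U\setminus(Z_0\cup Z_1)$. Suppose that this set contains a cycle $C$ of $D$ all of whose vertices have color $c$. For $v\in V(C)$, let $K_v$ be the cluster containing $v$; then $c$ is not banned in $K_v$. Let $x$ be the top of $C$, and let $J=K_x$.

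First, $J$ is above $K_v$ for every $v\in V(C)$. Indeed, along the sequence from $v$ to $x$ given by Lemma~\ref{lem:near}, the integer $\lfloor\ell(\cdot)/r\rfloor$ changes by at most one at each step. By (B1) it is never congruent to $c$ modulo $\mu$. So its values form an interval of fewer than $\mu$ integers, and $\ell(v)-\ell(x)<\mu r$.

Next, every arc $uv$ of $C$ satisfies
\[d^+(J,K_v)\leq d^+(J,K_u)+1,\]
since otherwise $u$ or $v$ would belong to $Y^+(J,K_v)$, and (B3) would ban $c$ in $K_v$. Follow $C$ from $x$, where $d^+(J,K_x)=0$. If $d^+(J,K_v)$ ever reached $\lambda$, it would take all the values $0,1,\ldots,\lambda$ on the way. One of these is congruent to $c$ modulo $\lambda$, contrary to (B2). Hence $d^+(J,K_v)<\lambda$ for all $v\in V(C)$.

Similarly, the set $Y^-(J,K_u)$ ensures that $d^-(J,K_u)\leq d^-(J,K_v)+1$ for every arc $uv$ of $C$. Following $C$ backwards from $x$, we find that $d^-(J,K_v)<\lambda$ for all $v\in V(C)$. So $J$ is tied to every cluster that meets $C$. Therefore $C$ lies in one piece, which contradicts the choice of $f$ and proves the claim.

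Finally, we give each of $A_1,\ldots,A_{2h}$ a color of its own, and obtain
\[\dchi(D)\leq 2h+\dchi(Z_0)+\dchi(Z_1)+k=M+O(s/r)=M+O(s^{23/24}).\qedhere\]
\end{proof}

We have not tried to optimize the exponent $23/24$, and it would be interesting to know the true order of the error term.

\section{Forbidden subdigraphs and list colorings}

Theorem~\ref{thm:main} applies to any class of digraphs that is closed under taking induced subdigraphs: a bound on $\dchi$ in terms of the order gives a bound in terms of the circumference. Here are three examples besides Corollary~\ref{cor:oriented}.

\begin{corollary}\label{cor:classes}
Let $D$ be a digraph of circumference $s$.
\begin{itemize}
\item[(a)] If every bidirected complete subdigraph of $D$ has at most $\omega$ vertices, then $\dchi(D)\leq\frac{s+\omega}{2}+O(s^{23/24})$.
\item[(b)] If $D$ has no cycle of length three and $0<\delta<\sqrt{\ln4}$, then $\dchi(D)=O_\delta\big(s\,e^{-\delta\sqrt{\ln s}}\big)$.
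\item[(c)] If $q\geq3$ and no subdigraph of $D$ is a transitive tournament on $q$ vertices, then $\dchi(D)=O_q(s^{1-\varepsilon})$, where $\varepsilon=\min\{\frac1{24},\frac1{q-1}\}$.
\end{itemize}
\end{corollary}

Part (a) is a stability version of the inequality $\dchi(D)\leq s$: if $\dchi(D)=s-o(s)$, then $D$ contains a bidirected complete graph on $s-o(s)$ vertices. For fixed digirth $g\geq4$, part (b) improves the bound $\lceil\frac{s}{g-1}\rceil$ by more than any power of $\log s$.

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to prove each bound for an induced subdigraph $H$ of $D$ with at most $s$ vertices.

(a) Take a maximal family of disjoint pairs of vertices of $H$, none of which is a digon. The remaining vertices are pairwise joined by digons, so there are at most $\omega$ of them. Giving a new color to each pair and to each remaining vertex uses at most $(s+\omega)/2$ colors.

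(b) By~\cite[Proposition 3.4]{HMP}, there is $c_\delta>0$ such that every $n$-vertex digraph with no cycle of length three has an acyclic set of size at least $c_\delta e^{\delta\sqrt{\ln n}}$. Put $n_0=s\,e^{-\delta\sqrt{\ln s}}$. For large $s$ we have $\sqrt{\ln n_0}\geq\sqrt{\ln s}-\delta$. So we can remove acyclic sets of size at least $c_\delta e^{-\delta^2}s/n_0$ from $H$ until at most $n_0$ vertices remain. Hence $\dchi(H)=O_\delta(n_0)$.

(c) Order the vertices of $H$, and join two of them by an edge if there is an arc from the later one to the earlier one. This graph has no clique of size $q$, and its independent sets are acyclic in $H$. By the Ramsey bound $R(q,j)\leq\binom{q+j-2}{q-1}$, any $n$ vertices contain an acyclic set of size $\Omega_q(n^{1/(q-1)})$. So we can halve the number $n$ of uncolored vertices using $O_q(n^{1-1/(q-1)})$ colors. Summing a geometric series gives $\dchi(H)=O_q(s^{1-1/(q-1)})$.
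\end{proof}

The \emph{list dichromatic number} $\dchi_\ell(D)$ is the least $k$ such that, whenever each vertex is given a list of $k$ colors, $D$ has an acyclic coloring in which each vertex takes a color from its list. It is shown in~\cite{HMP} that $\dchi_\ell(D)\leq s-1$ for oriented graphs of circumference $s$, and that $\dchi_\ell(D)\leq(1+o(1))\,s/\log_2s$ if $D$ is also a tournament. In contrast with Corollary~\ref{cor:oriented}, the linear bound is tight up to a constant factor, so tournaments are far from extremal for list colorings. Our example is an unbalanced version of the one in~\cite[Proposition 2.16]{HMP}.

\begin{proposition}
For every positive integer $k$, there is an oriented graph $D$ of circumference at most $6k-3$ with $\dchi_\ell(D)>k$.
\end{proposition}

\begin{proof}
Let $X$ be a set of $2k-1$ vertices with pairwise disjoint lists of size $k$, and let $\Sigma$ be the union of these lists. Take two further sets $Y$ and $Y'$. For every $k$-subset of $\Sigma$, each of them has one vertex with that list. The arcs of $D$ are all those from $X$ to $Y$, from $Y$ to $Y'$, and from $Y'$ to $X$. Every third vertex of a cycle lies in $X$, so the circumference is at most $3(2k-1)$.

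Any coloring from the lists uses exactly $2k-1$ colors on $X$. At most $k-1$ of these colors are missing from $Y$, because any $k$ of them form the list of a vertex of $Y$. Likewise, at most $k-1$ of them are missing from $Y'$. So some color appears on all three sets, and there is a monochromatic cycle of length three.
\end{proof}

\section{Consecutive cycle lengths}

To deduce Theorem~\ref{thm:consecutive} from Corollary~\ref{cor:oriented}, we need one more lemma. Its proof uses two rounds of layering by distance, a standard tool which was applied to the dichromatic number by Aboulker et al.~\cite{ACHLMT}.

\begin{lemma}\label{lem:layers}
If a digraph $D$ does not have cycles of $m$ consecutive lengths, then it has an induced subdigraph $H$ with no cycle of length at least $m$ such that $\dchi(D)\leq4\dchi(H)$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a strongly connected digraph $G$ is split into layers according to the distance from a fixed vertex. An arc increases this distance by at most one, so a cycle that uses only even layers, or only odd layers, lies in a single layer. Hence some strong component of some layer has dichromatic number at least $\dchi(G)/2$. The same holds if we use the distance to a fixed vertex.

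We may assume that $D$ is strongly connected. We may also assume that $\dchi(D)\geq5$, as otherwise a single vertex will do for $H$. Layer $D$ by the distance from a vertex $z$, and let $D_1$ be a strong component of a layer with $\dchi(D_1)\geq\dchi(D)/2$. Then $z\notin V(D_1)$. Take a path from $D_1$ to $z$ which meets $D_1$ only in its first vertex $w$. For $u\in V(D_1)$, a shortest path from $z$ to $u$ meets $D_1$ only in $u$. Consequently, for each $u\in V(D_1)\setminus\{w\}$, there is a path from $w$ to $u$ with no interior vertex in $D_1$.

Now layer $D_1$ by the distance to $w$ in $D_1$. Let $H$ be a strong component of a layer, say the one at distance $j$, with $\dchi(H)\geq\dchi(D)/4>1$. Then $j\geq1$. Suppose that $H$ has a cycle of length at least $m$, and hence a path $u_0u_1\ldots u_{m-1}$. Let $P$ be a path from $w$ to $u_0$ with no interior vertex in $D_1$, and let $a$ be its length. For each $i$, a shortest path $Q_i$ from $u_i$ to $w$ in $D_1$ has length $j$ and meets $H$ only in $u_i$. So $P$, $u_0\ldots u_i$ and $Q_i$ form a cycle of length $a+i+j$. Taking $i=0,\ldots,m-1$ gives $m$ consecutive cycle lengths, a contradiction.
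\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consecutive}]
Let $H$ be given by Lemma~\ref{lem:layers}. Either $H$ has no cycle, or it is an oriented graph of circumference less than $m$. By Corollary~\ref{cor:oriented}, $\dchi(D)\leq4\dchi(H)\leq4t(m)+O(m^{23/24})$, and the result follows from~(\ref{eq:t}).
\end{proof}

In other words, an oriented graph with dichromatic number $k$ has cycles of at least $(\frac14-o(1))\,k\log_2k$ consecutive lengths. Since any $m$ consecutive integers cover all residues modulo $m$, we also obtain the improvements announced in the introduction.

\begin{corollary}\label{cor:lengths}
Let $D$ be an oriented graph. If $D$ has at most $m$ distinct cycle lengths, or if some residue class modulo $m$ contains no cycle length of $D$, then $\dchi(D)\leq(4+o(1))\,m/\log_2m$ as $m\to\infty$.
\end{corollary}

A tournament on $m\geq3$ vertices has at most $m-2$ cycle lengths, none of which is congruent to $1$ modulo $m$. By~(\ref{eq:t}), Theorem~\ref{thm:consecutive} and Corollary~\ref{cor:lengths} are therefore tight up to a constant factor. We expect that the factor $4$ lost in Lemma~\ref{lem:layers} can be avoided, so that tournaments are asymptotically extremal here too.

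\begin{conjecture}
If an oriented graph $D$ does not have cycles of $m$ consecutive lengths, then $\dchi(D)\leq(1+o(1))\,t(m)$ as $m\to\infty$.
\end{conjecture}

\end{document}
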